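\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\cp}{\mathcal P}
\newcommand{\fii}{\mathfrak f}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\sep}{Sep}
\DeclareMathOperator{\nonsep}{NonSep}

\newtheorem{theorintro}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}

\title[Graphs of curves via two Dehn twists]{Graphs of curves on infinite-type surfaces\\ via two Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Durham, Fanoni and Vlamis: the mapping class group of an infinite-type surface has unbounded orbits on some connected graph of curves if the finite-invariance index is at least four, and on none if the index is zero. Unboundedness comes from ping-pong with two Dehn twists, played directly on the graph. No pseudo-Anosov theory, subsurface projections or results on the geometry of finite-type curve graphs are used.
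\end{abstract}
\maketitle

\section{Introduction}

This note is about actions of big mapping class groups on graphs built from curves. Throughout, $S$ is a connected oriented surface of infinite type with empty boundary. A \emph{graph of curves} is a nonempty graph whose vertices are isotopy classes of essential simple closed curves on $S$ and whose vertex and edge sets are preserved by the mapping class group $\mcg(S)$.

The obvious example, the curve graph, is bounded. Durham, Fanoni and Vlamis asked which surfaces carry a connected graph of curves with unbounded orbits. They answered in terms of an invariant $\fii(S)$, recalled in Definition \ref{def:fii}.

\begin{mthm}[Durham--Fanoni--Vlamis \cite{DFV}]
When $\fii(S)\geq 4$, there is a connected graph of curves on which $\mcg(S)$ has unbounded orbits. When $\fii(S)=0$, there is none.
\end{mthm}

We prove this from the classification of surfaces and textbook facts about curves and geodesics. The proof uses the same graphs as \cite{DFV} and also recovers the existence of elements with positive translation length.

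\begin{Rem}
It is also shown in \cite{DFV} that some of these graphs are Gromov hyperbolic, and examples of index one, two and three are studied there. Those results are not part of the Main Theorem, and we do not reprove them.
\end{Rem}

\subsection{Motivation and context}

In \cite{DFV}, unboundedness is obtained by projecting to a finite-type subsurface and quoting the theorem of Masur and Minsky \cite{MM1} that pseudo-Anosov maps have positive translation length on its curve graph. Connectivity of the graphs of separating curves takes several steps: unicorn paths \cite{HPW} in an auxiliary arc graph, a comparison of that graph with a graph of curves, and Putman's criterion \cite{Put} applied to explicit generators of pure mapping class groups. The index-zero surfaces are identified through the classification of countable compact spaces and then treated one at a time. The case of finite positive genus is due to Aramayona and Valdez \cite{AV}.

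Both halves of the theorem have since been placed in a wider setting. Mann and Rafi \cite{MR} build an unbounded length function on $\mcg(S)$ from any nondisplaceable finite-type subsurface, again with projections and pseudo-Anosov maps. They also prove that $\mcg(S)$ is coarsely bounded if the genus is zero or infinite and the space of ends is self-similar. This implies the second half of the Main Theorem once the index-zero surfaces are known. Lanier and Loving \cite{LL} use that result, and separately an extension of the case analysis of \cite{DFV}, to treat many surfaces of index one. Bar-Natan, Qing and Rafi \cite{BQR} construct a hyperbolic graph of curves with unbounded orbits when $S$ is stable, has end-complexity at least five, and $\mcg(S)$ is generated by a coarsely bounded set.

The finite-type input has short proofs of its own. The argument of Kobayashi \cite{Kob} and Luo (see \cite{MM1}) for infinite diameter starts from a filling lamination. That of Przytycki and Sisto \cite{PS} for positive translation length starts from the flat structure of a pseudo-Anosov map. Both rest on the principle that a geodesic nearly parallel to a minimal lamination crosses everything transverse to it. We use this principle only for a single closed geodesic.

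\subsection{Discussion of results}

\begin{Def}[\cite{DFV}]\label{def:fii}
An \emph{invariant collection} is a finite set of pairwise disjoint, nonempty, closed, proper subsets of $\Ends(S)$ that are permuted by $\mcg(S)$. The \emph{finite-invariance index} $\fii(S)$ is $\infty$ if $0<\genus(S)<\infty$. Otherwise it is the supremum of the sizes of the invariant collections.
\end{Def}

We begin with index zero.

\begin{theorintro}\label{thm:zero}
If $\fii(S)=0$, then all orbits in a connected graph of curves are bounded.
\end{theorintro}

As in \cite[Proposition 4.1]{DFV}, the plan is to find a curve in standard position with respect to two given ones. Our standard position is a variant of the unnested pairs of \cite{LL}, arranged so that one argument covers all surfaces and all curves.

The other half rests on the following criterion. Here $\iota$ denotes geometric intersection number and $T_a$ the left Dehn twist about $a$.

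\begin{theorintro}\label{thm:criterion}
Let $\Gamma$ be a connected graph of curves in which adjacent vertices have uniformly bounded intersection number. Suppose that $a$ and $b$ are curves with $\iota(a,b)>0$ and that $\iota(x,a)+\iota(x,b)>0$ for every vertex $x$. Then, for all large $N$, the translation length of $T_b^NT_a^N$ on $\Gamma$ is at least $2$.
\end{theorintro}

For finite-type curve graphs, Aougab--Taylor \cite{AT} and Baik--Kim \cite{BK} obtain sharper estimates for such products from the bounded geodesic image theorem of \cite{MM2}. Ping-pong with twists is the usual way to prove that they generate a free group \cite{Ish,HT}, and distances are bounded below by means of nested sets in \cite{MM1,Bav}. Our observation is that ping-pong sets defined by \emph{angles} of intersection cover the graph and are each moved off their own $1$-neighborhood. This already forces positive translation length.

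We apply the criterion to two graphs. Let $\cp$ be an invariant collection with $|\cp|\geq4$. The vertices of $\sep_2(S,\cp)$ are the separating curves that split no member of $\cp$ and have at least two members on each side. Distinct vertices $x,y$ are joined if $\iota(x,y)=0$ or, when $|\cp|=4$, if $\iota(x,y)\leq2$.

\begin{theorintro}[\cite{DFV}]\label{thm:sep}
The graph $\sep_2(S,\cp)$ is connected, and some mapping class has positive translation length on it.
\end{theorintro}

Our proof includes the case $|\cp|=4$, which is left to the reader in \cite{DFV}.

Now let $0<\genus(S)<\infty$. The vertices of $\nonsep(S)$ are the nonseparating curves. Distinct vertices $x,y$ are joined if $\iota(x,y)=0$, except in genus one, where the condition is $\iota(x,y)=1$.

\begin{theorintro}[\cite{AV}]\label{thm:nonsep}
The graph $\nonsep(S)$ is connected, and some mapping class has positive translation length on it.
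\end{theorintro}

If $\fii(S)\geq4$, then by definition Theorem \ref{thm:sep} or Theorem \ref{thm:nonsep} applies. Together with Theorem \ref{thm:zero}, this gives the Main Theorem.

\subsection{Outline}

The facts we quote are listed in \S\ref{sec:background}. Theorems \ref{thm:zero} and \ref{thm:criterion} are proved in \S\ref{sec:zero} and \S\ref{sec:criterion}. Theorems \ref{thm:sep} and \ref{thm:nonsep} follow in \S\ref{sec:sep} and \S\ref{sec:nonsep}.

\section{Conventions and background}\label{sec:background}

A \emph{curve} is a simple closed curve bounding neither a disk nor a once-punctured disk, usually taken up to isotopy. A \emph{subsurface} is connected, is closed as a subset, and has compact boundary. Edges of graphs have length one. The \emph{translation length} of $f$ on a connected graph is $\lim_k d(v,f^kv)/k$, for any vertex $v$. If it is positive, then all orbits are unbounded.

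The space $\Ends(S)$ is compact, metrizable and totally disconnected. The ends accumulated by genus form a closed subset, which is nonempty exactly when the genus is infinite. We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Classification} \cite{Ric}. Suppose that two connected oriented surfaces with compact boundary have the same genus, and that some homeomorphism between their spaces of ends matches the ends accumulated by genus. Then every orientation-preserving homeomorphism between their boundaries extends to one between the surfaces. (This follows from the case of empty boundary by capping off with disks.)

\item[(F2)] \emph{Exhaustion} \cite[Chapter I]{AS}. The surface $S$ is exhausted by compact subsurfaces $F$ such that the closure of each component of $S\sm F$ is noncompact and has one boundary circle.

\item[(F3)] \emph{Minimal position} \cite[\S1.2 and Lemma 3.3]{FM}. In a complete hyperbolic metric each curve has a unique geodesic representative. It is simple, and distinct such geodesics are in minimal position. Two transverse curves are in minimal position if and only if they form no bigon. In that case, a curve having zero intersection number with both can be isotoped off their union.
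\end{itemize}

\section{Graphs with bounded orbits}\label{sec:zero}

In this section $\fii(S)=0$. The hypothesis enters only through the next lemma.

\begin{Lem}\label{lem:same}
A noncompact subsurface $U\subset S$ with $k$ boundary circles is homeomorphic to $S$ with $k$ open disks removed.
\end{Lem}

\begin{proof}
The genus of $S$ is zero or infinite, and the only closed invariant subsets of $E=\Ends(S)$ are $\emptyset$ and $E$. So either $S$ is planar or all its ends are accumulated by genus, and the same alternative holds for $U$.

The set of accumulation points of $E$ is also closed and invariant. If it is $E$, then $E$ is a Cantor set. If it is empty, then $E$ is finite, and it is a single point because otherwise its singletons would form an invariant collection. In both cases the nonempty clopen subset $\Ends(U)$ is homeomorphic to $E$. Now apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
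Fix an end $e$. To each curve $x$ assign a subsurface $X_x\supset x$ that has one boundary circle and does not have $e$ as an end: a side of $x$ if $x$ separates, and a one-holed torus otherwise.

Fix a vertex $c$. A \emph{copy} is a pair $(Y,y)$, with $Y$ a subsurface, that is the image of $(X_c,c)$ under an orientation-preserving homeomorphism $X_c\to Y$. If $x$ is in the orbit of $c$, then $(X_x,x)$ is a copy. This is clear if $c$ is nonseparating or has a compact side, and it follows from Lemma \ref{lem:same} otherwise.

Call two copies $(Y,y)$ and $(Z,z)$ \emph{independent} if $Y\cap Z=\emptyset$ and the subsurface between them is noncompact. By Lemma \ref{lem:same}, that subsurface is always $S$ minus two disks. So by (F1), any ordered independent pair is carried to any other by an orientation-preserving homeomorphism of $S$. In particular $y$ and $z$ can be swapped. Hence, if $y$ is a vertex, then so is $z$, and $d(y,z)$ is a finite number $D$ that does not depend on the pair.

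Let $x$ and $y$ be in the orbit of $c$. By (F2), some subsurface $U$ with one boundary circle has $e$ as an end and misses $X_x\cup X_y$. By Lemma \ref{lem:same}, $U$ is homeomorphic to $S$ minus a disk, and we may take this disk disjoint from $X_c$. Thus $U$ contains a copy $(Z,z)$ that omits an end of $U$. This copy is independent of both $(X_x,x)$ and $(X_y,y)$, so $d(x,y)\leq d(x,z)+d(z,y)=2D$.
\end{proof}

\section{Graphs with unbounded orbits}\label{sec:criterion}

In this section we prove Theorem \ref{thm:criterion}. Fix a complete hyperbolic metric on $S$, represent curves by geodesics, and measure angles in $(0,\pi/2]$. Say that $x$ is \emph{$\epsilon$-steep on $a$} if at least one crossing of $x$ with $a$ has angle at least $\epsilon$.

The following lemma is a form of the familiar estimates on twisting about a curve (compare \cite{Min,MM2}). We prove it directly.

\begin{Lem}\label{lem:twist}
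For every curve $a$ and every $\epsilon>0$ there is a constant $C$ such that
\[
\iota(T_a^Nx,y)\geq N-C
\]
for all $N\geq1$ and all curves $x,y$ that are $\epsilon$-steep on $a$.
\end{Lem}

\begin{proof}
Identify the universal cover with the upper half-plane, preserving orientation, so that the imaginary axis $\tilde a$ is a lift of $a$. Its stabilizer is generated by $h(z)=\lambda z$ for some $\lambda>1$. Fix a compact segment of $\tilde a$ that projects onto $a$. The geodesics crossing this segment at angle at least $\epsilon$ form a compact family $\mathcal K$, which contains lifts $\tilde x$ and $\tilde y$ of $x$ and $y$. Choose $M$ so that the endpoints of all members of $\mathcal K$ have absolute value in $[1/M,M]$, and set $I=[1/(\lambda M),\lambda M]$.

\emph{Claim: The geodesic $T_a^Nx$ has a lift $\ell$ with one endpoint in $-I$ and the other in $\lambda^NI$.}

Follow $\tilde x$ from left to right, and let $L$ and $R$ be the lifts of $a$ that it crosses just before and just after $\tilde a$. The endpoints $0<r<r'<\infty$ of $R$ surround the positive endpoint of $\tilde x$. Since $R$ does not cross $hR$, we have $r'\leq\lambda r$, so $r,r'\in I$. Likewise the endpoints of $L$ lie in $-I$.

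Represent $T_a^N$ by the standard twist map in a thin collar of $a$. Lift it so that, away from the lifted collars, it is the identity on the region between $L$ and $\tilde a$. Away from the collars it then equals $h^N$ on the region between $\tilde a$ and $R$. So it preserves $L$ and sends $R$ to $h^NR$, and the image of $\tilde x$ has one tail beneath $L$ and the other beneath $h^NR$. This image lies at bounded distance from a lift of the geodesic $T_a^Nx$, which proves the claim.

The lift $h^{-j}\ell$ has endpoints in $-\lambda^{-j}I$ and $\lambda^{N-j}I$. It is therefore close to $\tilde a$ whenever $j$ and $N-j$ are both large, uniformly in $x$. Let $\rho>0$ be smaller than the injectivity radius at every point of $a$. By compactness of $\mathcal K$ there is an integer $J$, independent of $x$, $y$ and $N$, such that for $J\leq j\leq N-J$ the geodesic $h^{-j}\ell$ crosses $\tilde y$ within distance $\rho$ of $\tilde y\cap\tilde a$. The $h^{-j}\ell$ are distinct lifts of a simple geodesic, so these crossing points are distinct. They lie in a ball that embeds in $S$, and hence $\iota(T_a^Nx,y)\geq N-2J$.
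\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\theta$ be the angle at some crossing of $a$ and $b$. A geodesic that crosses $a$ at a small enough angle stays $C^1$-close to $a$ for two full turns, and so crosses $b$ at an angle of at least $\theta/2$. The same holds with $a$ and $b$ exchanged. Hence, for a small enough $\epsilon\leq\theta/2$, every curve that crosses $a$ or $b$ is $\epsilon$-steep on one of them. The vertex set of $\Gamma$ is thus
\[
V=A\cup B,
\]
where $A$ and $B$ consist of the vertices that are $\epsilon$-steep on $a$ and on $b$, respectively.

Put $s=T_a^N$ and $t=T_b^N$, and write $X^+$ for the set of vertices at distance at most one from $X\subset V$. Intersection numbers along edges are bounded. So for large $N$, Lemma \ref{lem:twist} shows that no vertex of $sA$ is equal or adjacent to a vertex of $A$, and likewise for $tB$ and $B$. That is,
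\begin{equation}\label{eq:pingpong}
(sA)^+\subset V\sm A\subset B
\qquad\text{and}\qquad
(tB)^+\subset V\sm B\subset A.
\end{equation}
For $f=ts$ we get
\[
(fA)^{++}=\bigl(t\,(sA)^+\bigr)^+\subset(tB)^+\subset A.
\]
By induction, $A$ contains the $2k$-neighborhood of $f^kA$.

The set $A$ is nonempty, since $V=A\cup B$ and $tB\subset A$. Take $v\in A$. Then $sv\notin A$ by \eqref{eq:pingpong}, so $d(sv,f^kv)>2k$ for every $k\geq1$. Hence $f$ has translation length at least $2$.
\end{proof}

\section{Separating curve graphs}\label{sec:sep}

Let $\cp=\{P_1,\dots,P_n\}$ with $n\geq4$. The $P_i$ are disjoint and compact. So if $F$ in (F2) is large enough, then each component of $S\sm F$ has ends in at most one of them. Collapse the closure of each component to a marked point, obtaining a closed surface $\bar F$. Give a marked point the \emph{color} $i$ if its component has an end in $P_i$. Every color occurs, though some marked points may have none.

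A simple closed curve in $\bar F$ that avoids the marked points can be viewed in $S$. It is a vertex of $\sep_2(S,\cp)$ exactly when it separates $\bar F$, splits no color, and has at least two colors on each side.

\begin{Lem}\label{lem:sepconn}
The graph $\sep_2(S,\cp)$ is connected.
\end{Lem}

\begin{proof}
Given two vertices, choose $F$ containing both in its interior. For distinct colors $i$ and $j$, an \emph{$ij$-arc} is an embedded arc in $\bar F$, beginning and ending at marked points, that visits all points of color $i$, then all points of color $j$, and no other marked point. Define \emph{$ijk$-arcs} in the same way.

The boundary $c(\alpha)$ of a thin disk around an $ij$-arc $\alpha$ is a vertex. Write $\alpha\sim\beta$ if $c(\alpha)$ and $c(\beta)$ are joined by a path. Each of the given vertices is equal or adjacent to some $c(\alpha)$, with $\alpha$ drawn in one of its sides. It therefore suffices to show that all two-color arcs are equivalent.

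\emph{Claim 1: The initial $ij$-arc and the final $jk$-arc of an $ijk$-arc are equivalent.}

Their curves can be drawn to cross twice, so they are adjacent if $n=4$. If $n\geq5$, both are adjacent to the curve of an arc through two further colors, drawn in the complement of the $ijk$-arc.

\emph{Claim 2: An $ij$-arc $\alpha$ and a $kl$-arc $\beta$ are equivalent if $i,j,k,l$ are distinct.}

This is clear if the arcs are disjoint. Otherwise make them transverse, let $p$ be the first crossing along $\beta$, and let $q$ be the last marked point of $\beta$ before $p$. Push a short piece of $\alpha$ at $p$ back along $\beta$ and across $q$. This gives an $ij$-arc $\alpha'$, and it sweeps out a disk $\Delta$ whose only marked point is $q$. The push either removes the crossing or moves it one marked point closer to the start of $\beta$. Finitely many pushes make the arcs disjoint, so it is enough to prove $\alpha\sim\alpha'$.

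After reversing $\alpha$ and exchanging $i$ and $j$ if necessary, the pushed piece comes after all points of color $i$. One of the colors $k,l$ is not that of $q$; say it is $l$. Since $\alpha\cup\Delta$ does not separate $\bar F$, we can prolong $\alpha$ backwards from its initial point through the points of color $l$, avoiding $\alpha\cup\Delta$. This turns $\alpha$ and $\alpha'$ into $lij$-arcs with the same initial $li$-arc. Claim 1 gives $\alpha\sim\alpha'$, proving Claim 2.

Since $n\geq4$, Claim 2 shows that the class of an $ij$-arc depends only on the pair $\{i,j\}$, and that disjoint pairs give the same class. By Claim 1, so do overlapping pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
It remains to find curves $a,b$ as in Theorem \ref{thm:criterion}. Choose an $n$-holed sphere $K\subset\bar F$, free of marked points, with $n$ complementary components, the $i$-th of which contains all points of color $i$. (Put the genus and the uncolored points in the first.) Regard $K$ as a subsurface of $S$.

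Let $k=\lfloor n/2\rfloor\geq2$. On a sphere, draw the equator $a$ and a sine wave $b$ crossing it $2k$ times. They cut the sphere into $2k$ lunes and two polar regions with $2k$ sides each. Make a hole in each lune and, if $n$ is odd, in one polar region. Identify the result with $K$.

Both $a$ and $b$ have at least two holes on each side, so they are essential in $S$. They form no bigon in $S$, so $\iota(a,b)=2k>0$. Each component of $S\sm(a\cup b)$ has ends in at most one $P_i$.

Suppose that $x$ is a separating curve with $\iota(x,a)=\iota(x,b)=0$. By (F3) we may isotope it off the connected set $a\cup b$. One of its sides then lies in a component of $S\sm(a\cup b)$ and contains at most one $P_i$. So $x$ is not a vertex, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{Rem}
Invariance of $\cp$ served only to make the whole of $\mcg(S)$ act. Dehn twists fix every end, so without invariance the same proof works for the pure mapping class group.
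\end{Rem}

\section{Nonseparating curve graphs}\label{sec:nonsep}

Let $g=\genus(S)$ be finite and positive. The connectivity argument below is the classical surgery of Lickorish \cite{Lic}, included for completeness.

\begin{proof}[Proof of Theorem \ref{thm:nonsep}]
We join distinct nonadjacent vertices $x,y$ by induction on $\iota(x,y)$. If $\iota(x,y)\leq1$, they have a common neighbor. Indeed, for $g\geq2$ they lie in a one-holed torus, whose complement contains a nonseparating curve. For $g=1$ they are disjoint and cut $S$ into two pieces, each bounded by both, so some curve crosses each of them once.

If $\iota(x,y)\geq2$, take an arc of $y$ between consecutive crossings. Closing it up with either of the two arcs of $x$ between its endpoints gives simple closed curves $x_1,x_2$ with $\iota(x_j,x)\leq1$ and $\iota(x_j,y)<\iota(x,y)$. In mod $2$ homology $x_1+x_2=x$, so a curve crossing $x$ once crosses some $x_j$ an odd number of times. That $x_j$ is nonseparating, and by induction it is joined to both $x$ and $y$.

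By (F1), we may identify $S$ with a closed surface $\Sigma$ of genus $g$ minus a compact totally disconnected subset of a small disk. Away from that disk, choose two curves $a,b$ in minimal position that cut $\Sigma$ into disks. For $g=1$ take a meridian and a longitude; for $g\geq2$ such a pair exists by \cite[Proposition 3.5]{FM}. They are also in minimal position in $S$, and $\iota(a,b)>0$. By (F3), a curve of $S$ with zero intersection number with both can be isotoped off $a\cup b$. It then bounds a disk in $\Sigma$, so it separates $S$ and is not a vertex. Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
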